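\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ing}{Ingredient}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\apmd}{ap\,md}

\begin{document}

\title[Harmonic $2$-spheres in metric spaces: a short proof]{A short proof of the existence of energy minimizing harmonic $2$-spheres in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier-Vikman-Wenger extended the Sacks-Uhlenbeck theorem to a large class of compact metric spaces. They showed that a map from a closed surface splits, with no change in infimal energy, into finitely many maps whose homotopy classes contain energy minimizers. We give a short proof of their theorem in its full generality. A single differential inequality for almost minimizers excludes concentration of energy and makes the limit continuous. Averaging over small balls then identifies the homotopy class of the limit.
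\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A homotopy class of maps from a closed surface to a closed Riemannian manifold $N$ need not contain a map of least energy. It does if $\pi_2(N)=0$, by work of Lemaire \cite{Lem78}, Schoen-Yau \cite{SY79} and Sacks-Uhlenbeck \cite{SU81}. In general, spheres can split off from a minimizing sequence, and Sacks-Uhlenbeck showed that the classes which do contain minimizers suffice to generate $\pi_2(N)$. For other treatments of this phenomenon with smooth targets, see Jost \cite{Jost91} and Duzaar-Kuwert \cite{DK98}.

For metric space targets the problem can be posed using the Sobolev theory of Korevaar-Schoen \cite{KS93} and Reshetnyak \cite{Res97}. Breiner et al.\ \cite{BFH20} treated compact locally ${\rm CAT}(1)$ spaces. Meier-Vikman-Wenger \cite{MVW} dispensed with curvature bounds and worked instead with the following condition from \cite{LW17a}.

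\begin{defn}
A complete metric space $X$ admits a local quadratic isoperimetric inequality if, for some $C_0,l_0>0$, each Lipschitz loop $\gamma\colon S^1\to X$ of length $\ell(\gamma)\le l_0$ is the trace of a $W^{1,2}$-map from the unit disc to $X$ with parametrized Hausdorff area at most $C_0\,\ell(\gamma)^2$.
\end{defn}

The aim of this article is to give a simpler proof of the main theorem of \cite{MVW}. The proof given there is the only earlier one known to us in this generality.

\subsection{Statements of main results}
Throughout, $X$ is a compact quasiconvex metric space which admits a local quadratic isoperimetric inequality, and in which all continuous maps $S^2\to X$ of small enough diameter are null-homotopic. We fix an arbitrary quasiconvex definition of energy, for example that of Korevaar-Schoen or Reshetnyak, and write $E(u)$ for the energy of $u$; see Section~\ref{sec:sobolev}. A closed surface is a closed connected $2$-dimensional Riemannian manifold. For a continuous map $\varphi$ from a closed surface $M$ to $X$, let $\Lambda(\varphi)$ be the set of continuous maps in $W^{1,2}(M,X)$ homotopic to $\varphi$, and put
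$$e(\varphi)=\inf\{E(u):u\in\Lambda(\varphi)\}.$$
An energy minimizer in the homotopy class of $\varphi$ is a map in $\Lambda(\varphi)$ attaining this infimum. Maps which are not null-homotopic are called essential.

\begin{defn}[\cite{MVW}]\label{def:decomposition}
Suppose that $\varphi,\varphi_0\colon M\to X$ are continuous and coincide outside a disc $B\subset M$. Glue $\varphi|_{\bar B}$ to $\varphi_0|_{\bar B}$ along $\partial B$ to obtain $\varphi_1\colon S^2\to X$. The pair $(\varphi_0,\varphi_1)$ is a decomposition of $\varphi$ if $\varphi_1$ is essential and, in case $M$ is a sphere, so is $\varphi_0$.
\end{defn}

Starting from $\varphi$, and replacing $k\ge0$ times in succession one of the maps at hand by a decomposition of it, one obtains a \emph{$k$-step iterated decomposition} of $\varphi$. It consists of a map $\varphi_0\colon M\to X$ and essential maps $\varphi_1,\dots,\varphi_k\colon S^2\to X$.

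\begin{thm}[Meier-Vikman-Wenger]\label{thm:main}
Let $X$ be as above and let $\varphi\colon M\to X$ be a continuous map from a closed surface. There is an iterated decomposition $\varphi_0,\dots,\varphi_k$ of $\varphi$ such that
$$e(\varphi_0)+e(\varphi_1)+\dots+e(\varphi_k)=e(\varphi)$$
and such that the homotopy class of each $\varphi_i$ contains an energy minimizer.
\end{thm}

Apart from standard facts on surfaces and Sobolev maps, our proof uses one external result. This is the estimate of Lytchak-Wenger for fillings of short curves, Theorem~\ref{thm:LW} below, on which \cite{MVW} also relies. When $X$ is a Riemannian manifold it amounts to coning off a curve in a chart. No result of \cite{MVW} is assumed.

\subsection{Outline of proofs}
As in \cite{MVW}, we call $\varphi$ \emph{$\varepsilon$-indecomposable} if $e(\varphi_0)+e(\varphi_1)\ge e(\varphi)+\varepsilon$ for each of its decompositions; compare \cite[Section 5]{SU81}. A short counting argument reduces Theorem~\ref{thm:main} to a compactness property of such maps. We obtain this property from two ingredients.

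\begin{ing}
If $u$ is an $\varepsilon$-indecomposable continuous Sobolev map with $E(u)\le A$ and $E(u)-e(u)\le\varepsilon/2$, then, after a conformal reparametrization when $M$ is a sphere, the energy of $u$ on any ball of radius $r$ is at most
$$E(u)-e(u)+Lr^\alpha.$$
Here $L,\alpha>0$ do not depend on $u$.
\end{ing}

To see this, cut $u$ along a circle on which it has small energy and close up both pieces by a filling. The total energy barely increases, so the two pieces cannot form a decomposition. Hence one of them is null-homotopic and the other has energy at least $e(u)$. This gives a differential inequality for the energy on concentric discs, of the kind introduced by Morrey \cite{Mor48}.

The estimate shows at once that minimizing sequences do not concentrate and that their $L^2$-limits are H\"older continuous. It remains to identify the homotopy class of such a limit.

\begin{ing}
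If continuous Sobolev maps $u_n$ converge in $L^2$ to a continuous map $u$, and their energy does not concentrate, then $u_n$ is homotopic to $u$ for large $n$.
\end{ing}

For manifold targets this is the averaging argument of Schoen-Uhlenbeck \cite{SU83} and Brezis-Nirenberg \cite{BN95}. We apply that argument to finitely many distance functions on $X$, and an elementary extension lemma takes the place of the nearest point projection. The energy gap for essential spheres follows as the case of a constant limit.

The two ingredients replace the longest parts of the original proof, namely Sections 5, 8 and 9 of \cite{MVW}. We do not need to contract spheres of small area, which is done there with the boxing inequality of Avvakumov-Nabutovsky \cite{AN23}. Nor do we need the generic triangulations of \cite{SW22}, homotopies of small area between curves, or the solution of the Dirichlet problem and its boundary regularity.

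We keep from \cite{MVW} the counting argument, the construction of Sobolev representatives, the use of a long neck to prove subadditivity of $e$, and the idea of testing indecomposability by cutting and filling. There this test is made on one circle. Making it on almost every circle is what yields the continuity of the limit.

\subsection{Structure of article}
Section~\ref{sec:prelim} collects the background material. Section~\ref{sec:homotopies} contains the topological constructions, and Section~\ref{sec:stability} the second ingredient. In Section~\ref{sec:cutting} we estimate the cost of cutting and gluing maps. The first ingredient is proved in Section~\ref{sec:decay} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $d$ be the metric of $X$. Quasiconvexity means that, for some $\lambda\ge1$, any $x,y\in X$ are joined by a curve of length at most $\lambda d(x,y)$. The diameter of a map is that of its image. The letter $C$ denotes constants which depend only on $X$ and the definition of energy, and which may change from line to line.

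Open balls in $M$ are written $B(p,r)$. We put $D_r=\{z\in\C:|z|<r\}$ and $D=D_1$, and identify the round sphere $S^2$ conformally with $\C\cup\{\infty\}$. A \emph{conformal disc} in $M$ is a smooth conformal embedding $\beta\colon\bar D\to M$.

\subsection{Sobolev maps and energy}\label{sec:sobolev}
Let $\Omega$ be a relatively compact open subset of a Riemannian manifold and $p>1$. A measurable map $u\colon\Omega\to X$ lies in $W^{1,p}(\Omega,X)$ if the functions $d(x,u(\cdot))$, $x\in X$, lie in $W^{1,p}(\Omega)$ and the norms of their gradients have a common majorant in $L^p(\Omega)$. We write $g_u$ for the least such majorant. For a curve $\gamma$ it equals the speed $|\gamma'|$, and we set $E^2(\gamma)=\int|\gamma'|^2$. Continuous Sobolev curves on $S^1$ satisfy $\ell(\gamma)^2\le2\pi E^2(\gamma)$.

A definition of energy \cite{LW17b} is a continuous, monotone, $2$-homogeneous, rotation invariant and proper function $\I\ge0$ on the seminorms of $\R^2$. For $\Omega$ of dimension two, $u\in W^{1,2}(\Omega,X)$ and $V\subset\Omega$, put
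$$E(u;V)=\int_V\I(\apmd u_z)\,dz,\qquad E(u)=E(u;\Omega),$$
where $\apmd u_z$ is the approximate metric derivative. As in \cite{MVW}, we require $\I$ to be quasiconvex: a linear map from $\bar D$ to a finite-dimensional normed space has no more energy than any smooth immersion with the same boundary values. If $\I$ is not invariant under reflections then $E$ is only defined on oriented surfaces, and in this case conformal maps are understood to preserve orientation.

We use the following standard facts.

\begin{enumerate}
\item[(S1)] One has $C^{-1}g_u^2\le\I(\apmd u)\le Cg_u^2$ almost everywhere \cite{LW17a,LW17b}. A biLipschitz change of variables preserves the Sobolev class and changes $E$ by a bounded factor; a conformal one preserves $E$. A continuous map which is Sobolev on each of finitely many Lipschitz pieces of its domain is Sobolev \cite[Theorem 1.12.3]{KS93}.

\item[(S2)] If $v\in W^{1,2}(D,X)$ then, for almost every $r\in(0,1)$, the curve $\gamma_r(z)=v(rz)$ lies in $W^{1,2}(S^1,X)$ and $|\gamma_r'|(z)\le r\,g_v(rz)$ almost everywhere; see \cite[proof of Lemma 2.5]{LW16}.

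\item[(S3)] A sequence of bounded energy in $W^{1,2}(M,X)$ has a subsequence $(u_n)$ converging in $L^2$ to some $u\in W^{1,2}(M,X)$ \cite[Theorem 1.13]{KS93}. Moreover, $E(u;V)\le\liminf E(u_n;V)$ for each open $V\subset M$ \cite[Theorem 5.4]{LW17a}.

\item[(S4)] If $u\in W^{1,2}(M,X)$ satisfies $E(u;B(p,r))\le Lr^\alpha$ for all $p$ and $r$, where $0<\alpha\le1$, then $u$ has a H\"older continuous representative. This is Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mor66}, applied to $d(x,u(\cdot))$ for $x$ in a countable dense subset of $X$.
\end{enumerate}

By uniformization and (S1), we assume from now on that $M$ is the round sphere whenever it is diffeomorphic to $S^2$.

\subsection{Filling short curves}
The isoperimetric inequality enters only through the following result.

\begin{thm}[{\cite[Theorem 1.5]{LW16}}]\label{thm:LW}
There exist $p>2$ and $C$, depending only on $C_0$, such that each constant speed Lipschitz loop $\gamma\colon S^1\to X$ with $\ell(\gamma)\le l_0$ is the trace of some $w\in W^{1,p}(D,X)$ with $\|g_w\|_{L^p(D)}\le C\ell(\gamma)$.
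\end{thm}

We will use it in the form below. The reparametrization in the proof is that of \cite[Lemma 2.6]{LW16}.

\begin{lem}\label{lem:filling}
Every continuous $\gamma\in W^{1,2}(S^1,X)$ with $\ell(\gamma)\le l_0$ extends to a continuous Sobolev map $w\colon\bar D\to X$ which is constant near $0$ and satisfies
\begin{equation}\label{eq:filling}
E(w)\le CE^2(\gamma)\qquad\text{and}\qquad\diam w\le C\ell(\gamma).
\end{equation}
\end{lem}

\begin{proof}
We first ignore the condition near $0$. If $\gamma$ has constant speed then the claim follows from Theorem~\ref{thm:LW} by H\"older's inequality and the embedding of $W^{1,p}$ into H\"older continuous maps. In general, parametrize loops on $[0,2\pi]$ and write $\gamma=\bar\gamma\circ\rho$, where $\bar\gamma$ has constant speed and $\rho(\theta)=2\pi\ell(\gamma|_{[0,\theta]})/\ell(\gamma)$. The annulus
$$a(\theta,t)=\bar\gamma\big((1-t)\theta+t\rho(\theta)\big),\qquad 0\le t\le1,$$
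joins $\bar\gamma$ to $\gamma$ inside the image of $\gamma$, and $g_a\le|\gamma'|+2\ell(\gamma)$. Attaching it to the filling of $\bar\gamma$ gives \eqref{eq:filling}.

Now map the top side of $Q=[0,2\pi]\times[0,1]$ by $\gamma$ and the other three sides to $\gamma(0)$. As $Q$ is biLipschitz to $\bar D$, the first part extends this loop to a map $v\colon Q\to X$ obeying \eqref{eq:filling}. Put $w(re^{i\theta})=v(\theta,2r-1)$ for $r\ge1/2$, and $w=\gamma(0)$ on $D_{1/2}$.
\end{proof}

\section{Constructing homotopies and Sobolev representatives}\label{sec:homotopies}

In this section we show that homotopies in $X$ can be obtained from homotopies in an open subset of Euclidean space. The map $F$ below is a finite-dimensional version of the Kuratowski embedding.

\begin{prop}\label{prop:topology}
There exist $\delta>0$ and $x_1,\dots,x_N\in X$ with the following properties. Define $F\colon X\to\R^N$ by $F(x)=(d(x,x_1),\dots,d(x,x_N))$, and let $U$ be the open $\delta$-neighborhood of $F(X)$. Let $\varphi,\psi\colon M\to X$ be continuous maps from a closed surface.
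\begin{enumerate}
\item[(i)] If $F\circ\varphi$ and $F\circ\psi$ are homotopic in $U$, then $\varphi$ and $\psi$ are homotopic. In particular, this is so if $d(\varphi,\psi)<\delta/\sqrt N$ everywhere.
\item[(ii)] The set $\Lambda(\varphi)$ is non-empty.
\end{enumerate}
\end{prop}

The proof is by extension over skeleta, as in \cite[Sections 4 and 5]{MVW}. Put $l_1=l_0/(3\lambda)$. Suppose that a map to $X$ is given on the vertices of a triangulated surface, and that adjacent vertices have images at distance at most $l_1$. Extend it to each edge by a constant speed curve of length at most $\lambda$ times the distance of its endpoints, and then to each triangle by Lemma~\ref{lem:filling}. We call the result a \emph{standard extension}. On each triangle it is continuous and Sobolev, with diameter at most $C$ times the diameter of the image of the three vertices.

The next lemma is known, see \cite{LWY20} and \cite[Section 4]{MVW}. We include the usual dyadic argument.

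\begin{lem}\label{lem:loops}
Every continuous $\gamma\colon S^1\to X$ with $\diam\gamma\le l_1$ has a continuous extension to $\bar D$ of diameter at most $C\diam\gamma$.
\end{lem}

\begin{proof}
Bisect $S^1$ repeatedly. For each arc so obtained, take the Euclidean triangle spanned by its endpoints and its midpoint. These triangles form a locally finite tiling of $D$. Let $w$ equal $\gamma$ on $S^1$, and let it be a standard extension on the triangles. The diameter bound and the continuity in $D$ are immediate. Suppose that $z_j\to z\in S^1$, with $z_j$ in a triangle $\Delta_j$. Passing to a subsequence, either $\Delta_j$ is independent of $j$ or $\diam\Delta_j\to0$. In the second case the vertices of $\Delta_j$ tend to $z$, so $\diam w(\Delta_j)\to0$. In both cases $w(z_j)\to\gamma(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
Let $\delta$ be small and let $\{x_1,\dots,x_N\}$ be $\delta$-dense in $X$. Considering an $x_i$ within distance $\delta$ of $x$, we see that
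\begin{equation}\label{eq:net}
d(x,y)\le|F(x)-F(y)|+2\delta\qquad\text{for all }x,y\in X.
\end{equation}
Let $G$ be a homotopy in $U$ from $F\circ\varphi$ to $F\circ\psi$. Triangulate $M\times[0,1]$ so that $G$ has diameter less than $\delta$ on each simplex. Define $H$ to be $\varphi$ on $M\times\{0\}$ and $\psi$ on $M\times\{1\}$. At each remaining vertex $a$, choose $H(a)\in X$ with $|F(H(a))-G(a)|<\delta$. By \eqref{eq:net}, the values of $H$ defined so far on any one simplex are within $5\delta$ of each other.

Extend $H$ over the remaining edges by quasiconvexity, and over the remaining triangles by Lemma~\ref{lem:loops}. On the boundary of each $3$-simplex, $H$ then has diameter at most $C\delta$, with $C$ independent of $\delta$ and $N$. If $\delta$ is small enough, depending only on $X$, these spheres are null-homotopic. Thus $H$ extends to a homotopy from $\varphi$ to $\psi$. For the last assertion of (i), use the straight line homotopy and the fact that $F$ is $\sqrt N$-Lipschitz.

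To prove (ii), take a smooth triangulation of $M$ such that $\varphi$ has diameter at most $t\le l_1$ on each triangle. A standard extension of the restriction of $\varphi$ to the vertices is a continuous Sobolev map within distance $Ct$ of $\varphi$. For small $t$ it is homotopic to $\varphi$ by (i).
\end{proof}

\section{Sequences without energy concentration}\label{sec:stability}

We now prove the second ingredient. No minimizing property is required here.

\begin{prop}\label{prop:stability}
Let $u_n\in W^{1,2}(M,X)$ be continuous maps converging in $L^2$ to a continuous map $u$. If
\begin{equation}\label{eq:no-concentration}
\lim_{r\to0}\ \limsup_{n\to\infty}\ \sup_{p\in M}E(u_n;B(p,r))=0,
\end{equation}
then $u_n$ is homotopic to $u$ for all large $n$.
\end{prop}

\begin{proof}
Let $F$, $U$, $\delta$ be as in Proposition~\ref{prop:topology}, and put $h_n=F\circ u_n$ and $h=F\circ u$. Write $h_n^t(p)$ and $h^t(p)$ for the averages over $B(p,t)$, and set $h_n^0=h_n$. For small $r$ the maps $h_n^t$, $0\le t\le r$, form a homotopy in $\R^N$. Since $h_n$ takes values in $F(X)$, the Poincar\'e inequality in dimension two gives, for $0<t\le r$,
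$$\dist(h_n^t(p),F(X))^2\le\frac1{|B(p,t)|}\int_{B(p,t)}|h_n-h_n^t(p)|^2\le C_M\int_{B(p,t)}|\nabla h_n|^2,$$
where $C_M$ depends only on $M$. The last integral is at most $CN\,E(u_n;B(p,r))$. By \eqref{eq:no-concentration} we can therefore fix $r$ so small that this homotopy stays in $U$ for all large $n$, and also so small that $|h^r-h|<\delta/2$ on $M$.

Convergence in $L^2$ implies that $h_n^r\to h^r$ uniformly. For large $n$ we thus have $|h_n^r-h|<\delta$, so the straight line homotopy from $h_n^r$ to $h$ stays in $U$ as well. Now apply Proposition~\ref{prop:topology}(i).
\end{proof}

\begin{cor}\label{cor:gap}
There is $\varepsilon_0>0$ such that $e(\psi)\ge\varepsilon_0$ for every essential map $\psi\colon S^2\to X$.
\end{cor}

\begin{proof}
Otherwise there are essential continuous Sobolev maps $u_n\colon S^2\to X$ with $E(u_n)\to0$. By (S3), a subsequence converges in $L^2$ to a map of zero energy, that is, to a constant. This contradicts Proposition~\ref{prop:stability}.
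\end{proof}

\section{Cutting and gluing}\label{sec:cutting}

The purpose of this section is to compare the energy of a map with that of the two maps obtained by cutting it along a circle.

Let $\varphi\colon M\to X$ be continuous, let $\beta$ be a conformal disc in $M$, and let $w\colon\bar D\to X$ be continuous with $w=\varphi\circ\beta$ on $S^1$. Define $\varphi_0\colon M\to X$ and $\varphi_1\colon S^2\to X$ by
$$\varphi_0=\begin{cases}w\circ\beta^{-1}&\text{on }\beta(\bar D),\\ \varphi&\text{elsewhere,}\end{cases}
\qquad
\varphi_1(z)=\begin{cases}\varphi(\beta(z))&\text{if }|z|\le1,\\ w(1/\bar z)&\text{if }|z|\ge1.\end{cases}$$
We call $(\varphi_0,\varphi_1)$ a \emph{splitting} of $\varphi$ along $\beta$. From now on, a decomposition means a splitting which meets the essentiality conditions of Definition~\ref{def:decomposition}. Iterated decompositions and $\varepsilon$-indecomposability are understood accordingly. This restriction to conformal discs only strengthens Theorem~\ref{thm:main}.

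The pair $(\varphi,w)$ is a single continuous map on the cell complex obtained by attaching $\bar D$ to $M$ along $\beta|_{S^1}$. A homotopy of this map induces homotopies of $\varphi$, $\varphi_0$ and $\varphi_1$. The homotopy extension property for the subcomplexes $M$ and $\bar D$ has two consequences.
\begin{enumerate}
\item[(H1)] Every map homotopic to $\varphi$ has a splitting into maps homotopic to $\varphi_0$ and $\varphi_1$. Hence $\varepsilon$-indecomposability depends only on the homotopy class.
\item[(H2)] We can make $w$ constant without changing the homotopy classes of $\varphi$, $\varphi_0$ and $\varphi_1$.
\end{enumerate}

\begin{prop}\label{prop:subadditive}
Every splitting satisfies $e(\varphi)\le e(\varphi_0)+e(\varphi_1)$.
\end{prop}

The proof joins two maps by a long neck, as in \cite[Section 10]{MVW}; see also \cite[Theorem 1.2]{VS20} for manifold targets. It uses the following lemma, which we will need again in Section~\ref{sec:decay}.

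\begin{lem}\label{lem:cut}
There are $\eta_0,C_1>0$, depending only on $X$ and $\I$, with the following property. Let $u\in W^{1,2}(M,X)$ be continuous, let $\beta$ be a conformal disc, and put $f(r)=E(u;\beta(D_r))$. Then $f$ is absolutely continuous on $[0,1]$. For almost every $r$ with $rf'(r)\le\eta_0$, the map $u$ has a splitting along $z\mapsto\beta(rz)$ into Sobolev maps $u_0,u_1$ with
\begin{equation}\label{eq:cut}
E(u_0)\le E(u)-f(r)+C_1rf'(r),\qquad E(u_1)\le f(r)+C_1rf'(r).
\end{equation}
Moreover, $u_0$ is constant near $\beta(0)$ and has diameter at most $(C_1rf'(r))^{1/2}$ on $\beta(\bar D_r)$.
\end{lem}

\begin{proof}
Put $v=u\circ\beta$, so that $f(r)=E(v;D_r)$. Integration in polar coordinates shows that $f$ is absolutely continuous. Together with (S1) and (S2), it also shows that for almost every $r$ the loop $\gamma_r(z)=v(rz)$ satisfies
$$E^2(\gamma_r)\le r^2\int_0^{2\pi}g_v(re^{i\theta})^2\,d\theta\le Crf'(r).$$
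For a suitable $\eta_0$, the condition $rf'(r)\le\eta_0$ therefore implies $\ell(\gamma_r)\le l_0$. Split $u$ using the filling $w$ of $\gamma_r$ from Lemma~\ref{lem:filling}. All the assertions follow from that lemma and (S1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subadditive}]
By (H2) we may assume that $w$ is a constant $x_0$. Use $\beta$ to regard $\bar D$ as a subset of $M$. Then $\varphi=\varphi_0$ outside $D$ and $\varphi=\varphi_1$ on $\bar D$, while $\varphi_0=x_0$ on $\bar D$ and $\varphi_1=x_0$ on $\{|z|\ge1\}$.

Let $\varepsilon>0$ and choose $v_i\in\Lambda(\varphi_i)$ with $E(v_i)<e(\varphi_i)+\varepsilon$ for $i=0,1$. We may assume that $v_0$ is constant near $0$ and $v_1$ is constant near $\infty$. Indeed, apply Lemma~\ref{lem:cut} to $u=v_i$ and a conformal disc centered at the point in question. Since $f'$ is integrable and $1/r$ is not, the lemma applies along a sequence $r\to0$ with $rf'(r)\to0$. The resulting maps $u_0$ converge uniformly to $v_i$, so they are eventually homotopic to $v_i$, and their energy is at most $E(v_i)+o(1)$.

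Fix $r\in(0,1/2)$ such that $v_0$ is constant on $\{|z|\le2r\}$ and $v_1$ is constant on $\{|z|\ge1/(2r)\}$. Choose homotopies $H^i_t$ from $\varphi_i$ to $v_i$. We can arrange that
$$H^0_t\equiv a(t)\ \text{ on }\{|z|\le r\},\qquad H^1_t\equiv b(t)\ \text{ on }\{|z|\ge1/r\}$$
for some paths $a,b$ starting at $x_0$. To do so, precompose $H^0_t$ with a map which collapses $\bar D_r$ to $0$, sends $D_{2r}$ into itself and is the identity elsewhere. This does not alter $\varphi_0$ or $v_0$. Treat $H^1_t$ in the same way near $\infty$.

Let $c_t\colon[0,1]\to X$ be the path from $a(t)$ to $b(t)$ given by $c_t(\tau)=a(t(1-2\tau))$ for $\tau\le1/2$ and $c_t(\tau)=b(t(2\tau-1))$ for $\tau\ge1/2$. For $0<s<r^2$ put $\tau(z)=\log(r/|z|)/\log(r^2/s)$, and define a homotopy of maps $M\to X$ by
$$G_t(z)=\begin{cases}
H^0_t(z)&\text{if }z\in M\setminus D_r,\\
c_t(\tau(z))&\text{if }s/r\le|z|\le r,\\
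H^1_t(z/s)&\text{if }|z|\le s/r.
\end{cases}$$
The map $G_0$ equals $\varphi$ outside $D$ and $\varphi_1(z/s)$ on $\bar D$. Increasing $s$ to $1$ in the latter formula deforms $G_0$ to $\varphi$. Hence $G_1$ is homotopic to $\varphi$.

The path $c_1$ is homotopic, relative to its endpoints, to a Lipschitz path $c$: subdivide it finely, replace each piece by a short curve, and use Lemma~\ref{lem:loops}. Replacing $c_1$ by $c$ in $G_1$ gives a map $v\in\Lambda(\varphi)$. The integral of $|\nabla\tau|^2$ over the annulus $\{s/r\le|z|\le r\}$ equals $2\pi/\log(r^2/s)$, so
$$e(\varphi)\le E(v)\le E(v_0)+E(v_1)+\frac{C\Lip(c)^2}{\log(r^2/s)}.$$
The path $c$ does not depend on $s$. Let $s\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Energy decay for almost minimizers}\label{sec:decay}

In this section we prove the first ingredient and deduce the compactness property of indecomposable maps.

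\begin{thm}\label{thm:decay}
Given a closed surface $M$ and $\varepsilon,A>0$, there exist $L>0$ and $\alpha\in(0,1]$ with the following property. Let $u\in W^{1,2}(M,X)$ be continuous and $\varepsilon$-indecomposable, with $E(u)\le A$ and $\sigma:=E(u)-e(u)\le\varepsilon/2$. Then, after precomposing $u$ with a M\"obius transformation if $M=S^2$, we have
\begin{equation}\label{eq:decay}
E(u;B(p,r))\le\sigma+Lr^\alpha\qquad\text{for all }p\in M\text{ and }r>0.
\end{equation}
\end{thm}

M\"obius transformations are homotopic to the identity, so they change neither the energy nor the homotopy class. We choose one by a rescaling familiar from concentration-compactness arguments \cite{Lio85}.

\begin{lem}\label{lem:balance}
There is a universal $r_0>0$ such that every $u\in W^{1,2}(S^2,X)$ satisfies, after precomposition with a M\"obius transformation,
\begin{equation}\label{eq:balance}
E(u;B(p,r_0))\le\tfrac12E(u)\qquad\text{for all }p\in S^2.
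\end{equation}
\end{lem}

\begin{proof}
We may assume $E(u)>0$. Consider the Euclidean discs in $\C$ which carry at least half of the energy. The infimum $\rho$ of their radii is positive, by absolute continuity of the integral. Choose such a disc of radius less than $2\rho$. After precomposing $u$ with a map $z\mapsto az+b$, this disc is $D$. Now $S^2\setminus\bar D$ carries at most half of the energy, and so does each Euclidean disc of radius $1/2$. These sets form an open cover of $S^2$ which does not depend on $u$. Choose $r_0$ so that every ball of radius $r_0$ lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
If $M=S^2$, arrange that \eqref{eq:balance} holds. By compactness and the existence of isothermal coordinates, there is $\kappa>0$, depending only on $M$, such that each $p\in M$ admits a conformal disc $\beta$ with
$$B(p,r/\kappa)\subset\beta(D_r)\subset B(p,r_0)\qquad\text{for }0<r\le1.$$
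Fix $p$ and $\beta$. Put $f(r)=E(u;\beta(D_r))$ and $\eta=\min\{\eta_0,\varepsilon/(5C_1)\}$, with the constants of Lemma~\ref{lem:cut}. We claim that, for $K=\max\{1,C_1,A/\eta\}$,
\begin{equation}\label{eq:ode}
f(r)-\sigma\le Krf'(r)\qquad\text{for almost every }r\in(0,1).
\end{equation}

If $rf'(r)>\eta$ then this follows from $f(r)\le A$. For almost every other $r$, Lemma~\ref{lem:cut} gives a splitting with
$$e(u_0)+e(u_1)\le E(u_0)+E(u_1)\le E(u)+2C_1\eta<e(u)+\varepsilon.$$
Since $u$ is $\varepsilon$-indecomposable, this splitting is not a decomposition. There are thus two possibilities. If $u_1$ is null-homotopic then $e(u_1)=0$, and Proposition~\ref{prop:subadditive} and \eqref{eq:cut} give
$$e(u)\le E(u_0)\le E(u)-f(r)+C_1rf'(r).$$
Otherwise $M=S^2$ and $u_0$ is null-homotopic. Using also \eqref{eq:balance}, we then get
$$e(u)\le E(u_1)\le f(r)+C_1rf'(r)\le E(u)-f(r)+C_1rf'(r).$$
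Either inequality proves \eqref{eq:ode}.

Let $\alpha=1/K$. By \eqref{eq:ode}, the function $r^{-\alpha}(f(r)-\sigma)$ is non-decreasing on $(0,1]$. Hence $f(r)\le\sigma+Ar^\alpha$. This gives \eqref{eq:decay} with $L=A\kappa^\alpha$ for $r\le1/\kappa$. For larger $r$ it follows from $E(u)\le A$.
\end{proof}

\begin{cor}\label{cor:compact}
Let $\varepsilon>0$ and let $\psi_n\colon M\to X$ be $\varepsilon$-indecomposable maps with $\sup_ne(\psi_n)<\infty$. Then a subsequence of $(\psi_n)$ lies in a single homotopy class, and this class contains an energy minimizer.
\end{cor}

\begin{proof}
Choose $u_n\in\Lambda(\psi_n)$ such that $\sigma_n=E(u_n)-e(\psi_n)$ is at most $\varepsilon/2$ and tends to $0$. By (H1) and Theorem~\ref{thm:decay} we may assume that
$$E(u_n;B(p,r))\le\sigma_n+Lr^\alpha$$
for all $n$, $p$ and $r$. In particular, \eqref{eq:no-concentration} holds. By (S3), a subsequence converges in $L^2$ to a Sobolev map $u$ with $E(u;B(p,r))\le Lr^\alpha$ for all $p$ and $r$. By (S4) we may take $u$ to be continuous. Proposition~\ref{prop:stability} shows that, along this subsequence, $u_n$ and hence $\psi_n$ are eventually homotopic to $u$. Finally,
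$$E(u)\le\liminf_{n\to\infty}E(u_n)=\liminf_{n\to\infty}\big(e(\psi_n)+\sigma_n\big)=e(u),$$
so $u$ is an energy minimizer in its homotopy class.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

We conclude with the counting argument of \cite[Section 10]{MVW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:topology}(ii), $e(\varphi)$ is finite. Call $e(\varphi_0)+\dots+e(\varphi_k)$ the total energy of an iterated decomposition. Let $e_k$ be the infimum of the total energies of $k$-step iterated decompositions of $\varphi$, with $\inf\emptyset=\infty$. Then $e_0=e(\varphi)$. Proposition~\ref{prop:subadditive} gives $e_k\ge e(\varphi)$, and Corollary~\ref{cor:gap} gives $e_k\ge k\varepsilon_0$. Hence there is a largest $m$ with $e_m=e(\varphi)$, and there is $\varepsilon>0$ with $e_{m+1}\ge e(\varphi)+2\varepsilon$.

Choose $m$-step iterated decompositions $\varphi_0^n,\dots,\varphi_m^n$ whose total energies are at most $e(\varphi)+\varepsilon$ and tend to $e(\varphi)$. Decomposing any $\varphi_i^n$ yields an $(m+1)$-step iterated decomposition, and so raises the total energy by at least $\varepsilon$. Thus every $\varphi_i^n$ is $\varepsilon$-indecomposable.

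Apply Corollary~\ref{cor:compact} for $i=0,\dots,m$ in turn. Along a subsequence, the homotopy class of each $\varphi_i^n$ is independent of $n$ and contains an energy minimizer. The total energy is then constant along this subsequence, and therefore equals $e(\varphi)$. Any member of the subsequence is an iterated decomposition with the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN23}
S.~Avvakumov and A.~Nabutovsky.
Boxing inequalities in Banach spaces.
Preprint, arXiv:2304.02709, 2023.

\bibitem{BFH20}
C.~Breiner, A.~Fraser, L.-H.~Huang, C.~Mese, P.~Sargent, and Y.~Zhang.
Existence of harmonic maps into ${\rm CAT}(1)$ spaces.
\emph{Comm. Anal. Geom.}, 28(4):781--835, 2020.

\bibitem{BN95}
H.~Brezis and L.~Nirenberg.
Degree theory and BMO. I. Compact manifolds without boundaries.
\emph{Selecta Math. (N.S.)}, 1(2):197--263, 1995.

\bibitem{DK98}
F.~Duzaar and E.~Kuwert.
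Minimization of conformally invariant energies in homotopy classes.
\emph{Calc. Var. Partial Differential Equations}, 6(4):285--313, 1998.

\bibitem{Jost91}
J.~Jost.
\emph{Two-dimensional geometric variational problems}.
John Wiley \& Sons, Chichester, 1991.

\bibitem{KS93}
N.~J.~Korevaar and R.~M.~Schoen.
Sobolev spaces and harmonic maps for metric space targets.
\emph{Comm. Anal. Geom.}, 1(3-4):561--659, 1993.

\bibitem{Lem78}
L.~Lemaire.
Applications harmoniques de surfaces riemanniennes.
\emph{J. Differential Geom.}, 13(1):51--78, 1978.

\bibitem{Lio85}
P.-L.~Lions.
The concentration-compactness principle in the calculus of variations. The limit case. I.
\emph{Rev. Mat. Iberoamericana}, 1(1):145--201, 1985.

\bibitem{LW16}
A.~Lytchak and S.~Wenger.
Regularity of harmonic discs in spaces with quadratic isoperimetric inequality.
\emph{Calc. Var. Partial Differential Equations}, 55(4):Art.~98, 2016.
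Numbering as in arXiv:1512.01060.

\bibitem{LW17a}
A.~Lytchak and S.~Wenger.
Area minimizing discs in metric spaces.
\emph{Arch. Ration. Mech. Anal.}, 223(3):1123--1182, 2017.

\bibitem{LW17b}
A.~Lytchak and S.~Wenger.
Energy and area minimizers in metric spaces.
\emph{Adv. Calc. Var.}, 10(4):407--421, 2017.

\bibitem{LWY20}
A.~Lytchak, S.~Wenger, and R.~Young.
Dehn functions and H\"older extensions in asymptotic cones.
\emph{J. Reine Angew. Math.}, 763:79--109, 2020.

\bibitem{MVW}
D.~Meier, N.~Vikman, and S.~Wenger.
Energy minimizing harmonic $2$-spheres in metric spaces.
Preprint, arXiv:2503.08553, 2025.

\bibitem{Mor48}
C.~B.~Morrey, Jr.
The problem of Plateau on a Riemannian manifold.
\emph{Ann. of Math. (2)}, 49:807--851, 1948.

\bibitem{Mor66}
C.~B.~Morrey, Jr.
\emph{Multiple integrals in the calculus of variations}.
Springer, New York, 1966.

\bibitem{Res97}
Yu.~G.~Reshetnyak.
Sobolev classes of functions with values in a metric space.
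\emph{Sibirsk. Mat. Zh.}, 38(3):657--675, 1997.

\bibitem{SU81}
J.~Sacks and K.~Uhlenbeck.
The existence of minimal immersions of $2$-spheres.
\emph{Ann. of Math. (2)}, 113(1):1--24, 1981.

\bibitem{SU83}
R.~Schoen and K.~Uhlenbeck.
Boundary regularity and the Dirichlet problem for harmonic maps.
\emph{J. Differential Geom.}, 18(2):253--268, 1983.

\bibitem{SY79}
R.~Schoen and S.-T.~Yau.
Existence of incompressible minimal surfaces and the topology of three-dimensional manifolds with nonnegative scalar curvature.
\emph{Ann. of Math. (2)}, 110(1):127--142, 1979.

\bibitem{SW22}
E.~Soultanis and S.~Wenger.
Area minimizing surfaces in homotopy classes in metric spaces.
\emph{Trans. Amer. Math. Soc.}, 375(7):4711--4739, 2022.

\bibitem{VS20}
J.~Van Schaftingen.
Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps.
\emph{Adv. Nonlinear Anal.}, 9(1):1214--1250, 2020.
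arXiv:1811.01706.

\end{thebibliography}
\end{document}
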